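# A short proof of the Law–Tembine–Tempone error bound for ensemble Kalman filters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Law, Tembine and Tempone showed that, for a diffusion observed at time intervals $h$, the ensemble Kalman filter is within $O(N^{-1/2}+h)$ of the true filter. They also showed that its deterministic version is within $O(N^{-\kappa/d}+h)$, and that the term $h$ is absent for linear drift. We derive both bounds from four elementary one-step inequalities. The proof caps errors at $1$ and compares every filter directly with a Kalman filter. It needs no propagation-of-chaos theorem, no moment estimates for the ensemble and no computation with densities.

## 1. The theorem

The signal in $\mathbb R^d$ and the observations in $\mathbb R^m$ are
$$du=F(u)\,dt+\sqrt{2b}\,dW,\qquad u_0\sim\rho_0,\qquad y_j=Hu_{jh}+\eta_j .$$
Here $F$ is globally Lipschitz, $b>0$, $0<h\le1$, and $\rho_0$ has moments of all orders. The noises $\eta_j\sim\mathcal N(0,\Gamma)$, with $\Gamma>0$, are independent of each other and of the signal. Put $\lambda=0$ if $F$ is affine and $\lambda=1$ otherwise.

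Write $\mu f=\int f\,d\mu$ and $\operatorname{Cov}\mu=\mu(xx^\top)-\mu(x)\mu(x)^\top$. A Markov kernel $M$ acts on measures by $(\mu M)f=\mu(Mf)$. Let $P$ be the transition kernel of the signal over time $h$. The Bayes update, the Kalman gain and the Kalman update are
$$(B_j\mu)f=\frac{\mu(g_jf)}{\mu g_j},\qquad g_j(x)=e^{-\frac12|\Gamma^{-1/2}(y_j-Hx)|^2},$$
$$\mathcal K(S)=SH^\top(HSH^\top+\Gamma)^{-1},\qquad T_{j,K}f(x)=\mathbb E f\big(x+K(y_j+\eta-Hx)\big),$$
where $\eta\sim\mathcal N(0,\Gamma)$. We consider three filters.

**The true filter** is $\rho_j=B_j(\rho_{j-1}P)$.

**The ensemble Kalman filter** (EnKF) starts from $N$ independent samples of $\rho_0$. At step $j$ the particles first move independently by $P$. If $\mu$ is their new empirical measure, they then move independently by $T_{j,\mathcal K(\operatorname{Cov}\mu)}$. The resulting empirical measure is $\hat\pi^N_j$.

**The deterministic filter** (DMFEnKF) carries out the same operations with a Fokker–Planck solver and a quadrature rule, using $N$ degrees of freedom. At step $j$ it computes a forecast $\tilde\pi^N_j$, a covariance $S_j$, the gain $\mathcal K(S_j)$ and an update $\pi^N_j$. The measures may be signed. Let $\delta$ bound the local errors
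$$\|\pi_0^N-\rho_0\|_w,\quad \|\tilde\pi_j^N-\pi_{j-1}^NP\|_w,\quad |S_j-\operatorname{Cov}\tilde\pi_j^N|,\quad \|\pi_j^N-\tilde\pi_j^NT_{j,\mathcal K(S_j)}\|_w, \tag{1}$$
where $\|\nu\|_w=\int(1+|x|)^2\,|\nu|(dx)$. Each quantity in (1) measures one numerical operation on its own input. Nothing is assumed about how errors propagate.

As in [1], we measure errors by
$$\mathsf d(\mu,\nu)=\sup_{f\in\mathcal B}\big(\mathbb E|\mu f-\nu f|^2\big)^{1/2},\qquad \mathcal B=\{f:\ |f|_\infty+\operatorname{Lip}f\le1\}.$$
The data are fixed until Section 4.3, where we also average over them.

**Theorem 1.** *Fix $J$ and suppose that $|y_1|,\dots,|y_J|\le Y$. Let $\gamma_0$ be the Gaussian with the mean and covariance of $\rho_0$, and put $\theta=\mathsf d(\rho_0,\gamma_0)$. Then for all $j\le J$, $N\ge1$ and $h\in(0,1]$,*
$$\mathsf d(\hat\pi_j^N,\rho_j)\le C\,(N^{-1/2}+\lambda h+\theta),\qquad 1\wedge\mathsf d(\pi_j^N,\rho_j)\le C\,(\delta+\lambda h+\theta).$$
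*The constant $C$ depends only on $F,b,H,\Gamma,J,Y$ and on bounds for the moments of $\rho_0$.*

The minimum with $1$ has no effect once the right side is below $1$.

The main theorem of [1], Theorem 5.6, states that these two errors are $O(N^{-1/2}+\lambda h)$ and $O(N^{-\kappa/d}+\lambda h)$ for fixed $j$, as $h\to0$ and $N\to\infty$. Theorem 1 contains it, for the following reasons.

* **Discretization.** In [1] the solver and the quadrature are assumed to have error $O(N^{-\kappa/d})$, measured for densities in total variation. The domain is a fixed ball, and the truncation error is ignored by convention (Assumption 5.3(iii)). On a ball, $\|\cdot\|_w$ is equivalent to total variation, so $\delta=O(N^{-\kappa/d})$. If the truncation error is kept, it is simply part of $\delta$.
* **Prior.** The proof in [1] uses a Gaussian $\rho_0$ when $\lambda=0$. When $\lambda=1$, its induction starts from $\rho_0-\gamma_0=O(h)$ in total variation. In both cases $\theta=O(\lambda h)$. This condition is implicit in [1], and without a condition on the prior the statement is false (Section 4.1).
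* **Data.** The lower bound on the likelihood in Assumption 5.3(iv) of [1] confines the data to a bounded set.

We do not need the assumptions of [1] on continuity and decay of densities, or its two-sided bounds on covariances and likelihoods.

## 2. Previous proofs and what is new

The proof in [1] passes through the mean-field EnKF and has three separate parts.

1. Convergence of the ensemble is imported from Le Gland, Monbet and Tran [2], who couple the particles with independent mean-field copies and estimate moments of all orders. For the linear case see also [3].
2. Convergence of the deterministic filter takes several pages of estimates on densities, Jacobians, and the singular values and vectors of the gain.
3. The bias is estimated by expanding each filter around its Gaussian projection.

Carrillo, Hoffmann, Stuart and Vaes [4] later developed a stability theory for the mean-field filter in weighted total variation. The closest later work is by Calvello, Monmarché, Stuart and Vaes [5]. They give a more concise proof of the estimate of [2]. They also obtain the error $C(N^{-1/2}+\varepsilon)$ for dynamics uniformly within $\varepsilon$ of an affine map, using a stability theorem that rests on seven auxiliary results. Their constants depend on a nondegenerate additive noise covariance, whereas here the noise vanishes with $h$, and they do not treat the deterministic filter. Jorgensen, Baptista, Hoffmann and Marzouk [6] prove Wasserstein convergence to the mean-field limit for a broad class of filters with random data, again by coupling.

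**What is new** is a single short argument that replaces all three parts. It uses a capped mean-square distance, in which an estimate valid only *near* a fixed reference measure holds globally. The only property of the gain needed for stability is then that it is a smooth function of the covariance. The argument also gives the explicit term $\theta$. Section 4.3 extends the theorem to unbounded random observations.

Several ingredients are known. One-step induction with conditionally independent sampling errors, and the Bayes estimate in Lemma 2(d), are standard for particle filters [7, 8]. Test functions of polynomial growth are used in [2]. Perturbing a linear model is the viewpoint of [5]. The cap plays a role similar to that of the stopping times in [9]. Identity (5) below is the classical reason for perturbing the observations [10].

## 3. Proof of Theorem 1

Constants $C\ge1$ are as in the theorem. They may also depend on an integer $p\ge 1$, and may change from line to line. We drop the index $j$ from $T_{j,K}$, $B_j$ and $g_j$ when it plays no role.

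### 3.1 The capped distance

For a random variable $Z$ put $\|Z\|_*=(\mathbb E[1\wedge|Z|^2])^{1/2}$. This satisfies the triangle inequality. Its key property is that, for $c\ge1$,
$$|Z'|\le c|Z|\ \text{ on the event }\{|Z|\le1/c\}\quad\Longrightarrow\quad\|Z'\|_*\le c\|Z\|_* . \tag{2}$$
Indeed, $1\wedge|Z'|\le1\wedge c|Z|$ holds on that event by hypothesis, and off it because the right side equals $1$.

Let $w_p(x)=(1+|x|)^p$, and define
$$\mathcal F_p=\big\{f:\ |f(0)|\le1,\ \ |f(x)-f(x')|\le(1+|x|+|x'|)^{p-1}|x-x'|\big\},$$
$$D_p(\mu,\nu)=\sup_{f\in\mathcal F_p}\|\mu f-\nu f\|_* .$$
We have $\mathcal B\subset\mathcal F_1\subset\mathcal F_2\subset\cdots$. If $f\in\mathcal F_p$, then $|f|\le w_p$ and $f^2\in2\mathcal F_{2p}$. Also $w_p\in p\mathcal F_p$, and the monomials $x_k$ and $x_kx_l$ lie in $\mathcal F_2$.

### 3.2 The kernels

Let $Q$ be the transition kernel over time $h$ for the affine drift $(1-\lambda)F$. Let $K,K'$ range over a bounded set of matrices. The variable $\xi=1+|\eta|+\sup_{t\le1}|W_t|$ has moments of all orders.

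Each kernel $M\in\{P,Q,T_K\}$ has the form $Mf(x)=\mathbb Ef(\phi_M(x))$, where the random map $\phi_M$ satisfies
$$|\phi_M(x)|\le C(\xi+|x|),\qquad|\phi_M(x)-\phi_M(x')|\le C|x-x'|.$$
For $T_K$ this is immediate. For $P$ and $Q$, take the solution maps driven by the same $W$. Gronwall's inequality then gives both bounds at all times $t\le h$.

If $u$ is the signal started at $x$, we also have
$$\phi_P(x)-\phi_Q(x)=\lambda\int_0^hF(u_t)\,dt,\qquad\phi_{T_K}(x)-\phi_{T_{K'}}(x)=(K-K')(y+\eta-Hx).$$
These differences are at most $C\lambda h(\xi+|x|)$ and $C|K-K'|(\xi+|x|)$ in norm. Inserting all these bounds into the definitions of $\mathcal F_p$ and $\mathcal B$ and taking expectations gives
$$M\mathcal F_p\subset C\mathcal F_p,\qquad M\mathcal B\subset C\mathcal B, \tag{3}$$
$$|Pf-Qf|\le C\lambda h\,w_p,\qquad|T_Kf-T_{K'}f|\le C|K-K'|\,w_p\qquad(f\in\mathcal F_p). \tag{4}$$

### 3.3 Four inequalities

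**Lemma 2.** *Let $\sigma$ be a nonrandom probability measure with moments of all orders. Let $C$ depend also on bounds for these moments. The other measures below are assumed to integrate the test functions involved.*

**(a) Forecast.** *For any measure $\mu$, possibly random or signed,*
$$D_p(\mu P,\sigma Q)\le C\big(D_p(\mu,\sigma)+\lambda h\big).$$
*The same holds with $\mathsf d$ in place of $D_p$.*

**(b) Kalman update.** *Let $p\ge2$. Suppose that either (i) $\mu$ is a random probability measure and $S=\operatorname{Cov}\mu$, or (ii) $\mu$ is a nonrandom signed measure and $S$ is a nonrandom matrix for which $\mathcal K(S)$ is defined. With $K=\mathcal K(S)$ and $K'=\mathcal K(\operatorname{Cov}\sigma)$,*
$$D_p(\mu T_K,\sigma T_{K'})\le C\big(D_p(\mu,\sigma)+|S-\operatorname{Cov}\mu|\big).$$

**(c) Sampling.** *Let $X^1,\dots,X^N$ be conditionally independent given a $\sigma$-field $\mathcal G$. Let $\mu$ be their empirical measure and $\nu$ the average of their conditional laws. Then*
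$$D_p(\mu,\sigma)\le C\big(D_{2p}(\nu,\sigma)+N^{-1/2}\big).$$

**(d) Bayes update.** *For a nonrandom probability measure $\mu$,*
$$\mathsf d(B\mu,B\sigma)\le C\,\mathsf d(\mu,\sigma).$$

*Proof.* (a) Write $\mu Pf-\sigma Qf=(\mu-\sigma)Pf+\sigma(Pf-Qf)$, and use (3) and (4).

(b) Put
$$Z=|S-\operatorname{Cov}\mu|+\sum_\varphi|\mu\varphi-\sigma\varphi|,$$
where $\varphi$ runs over the functions $x_k$, $x_kx_l$ and $w_p$. Then $\|Z\|_*\le|S-\operatorname{Cov}\mu|+CD_p(\mu,\sigma)$.

The map $\mathcal K$ is smooth on an open set containing all positive semidefinite matrices, and $\operatorname{Cov}\sigma$ lies in a fixed compact set of such matrices. When $Z\le1$ we have $|S-\operatorname{Cov}\sigma|\le CZ$. Hence, on the event $\{Z\le1/C\}$,
$$|K-K'|\le CZ,\qquad|K|\le C,\qquad\mu w_p\le C.$$

Let $f\in\mathcal F_p$. In case (i), write
$$\mu T_Kf-\sigma T_{K'}f=\mu(T_Kf-T_{K'}f)+(\mu-\sigma)T_{K'}f.$$
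By (4), the first term has modulus at most $CZ$ on that event. By (2), it therefore contributes at most $C\|Z\|_*$. The second term contributes at most $CD_p(\mu,\sigma)$, because $T_{K'}f$ is a nonrandom element of $C\mathcal F_p$.

In case (ii), $Z$ is a number. If $Z>1/C$, the claim follows from $D_p\le1$. Otherwise write the difference as $\sigma(T_Kf-T_{K'}f)+(\mu-\sigma)T_Kf$, and apply (4) and (3).

(c) Let $f\in\mathcal F_p$. By conditional independence,
$$\mathbb E\big[|\mu f-\nu f|^2\,\big|\,\mathcal G\big]\le\nu(f^2)/N.$$
The variable $Z=(\nu-\sigma)(f^2)$ is $\mathcal G$-measurable, and $\nu(f^2)\le C$ on $\{|Z|\le1\}$. Thus
$$\|\mu f-\nu f\|_*^2\le\frac CN+\mathbb P(|Z|>1)\le\frac CN+\|Z\|_*^2\le\frac CN+4D_{2p}(\nu,\sigma)^2.$$
Since $\|\nu f-\sigma f\|_*\le D_{2p}(\nu,\sigma)$, the triangle inequality gives the claim.

(d) Let $f\in\mathcal B$ and $a=(B\mu)f\in[-1,1]$. Since $\mu(g(f-a))=0$,
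$$(B\mu-B\sigma)f=\frac{(\mu-\sigma)\big(g(f-a)\big)}{\sigma g}.$$
The function $g$ is bounded and Lipschitz, so $g(f-a)\in C\mathcal B$. By Jensen's inequality, $\sigma g\ge e^{\sigma(\log g)}\ge1/C$. ∎

### 3.4 The induction

**The reference.** Let $\gamma_j=B_j(\gamma_{j-1}Q)$ be the Kalman filter of the affine model, with gains $K_j=\mathcal K(\operatorname{Cov}(\gamma_{j-1}Q))$. It is Gaussian and satisfies
$$\gamma_j=\gamma_{j-1}Q\,T_{j,K_j}. \tag{5}$$
To see this inductively, take $X\sim\gamma_{j-1}Q$ independent of $\eta$, and put $V=HX-\eta$. The jointly Gaussian vectors $X-K_jV$ and $V$ are uncorrelated, hence independent. So the law of $X$ given $V=y_j$ is the law of $X+K_j(y_j-V)$, which is (5).

Run the same kernels from $\rho_0$:
$$\sigma_0=\rho_0,\qquad\sigma_j=\sigma_{j-1}Q\,T_{j,K_j}.$$
For a Gaussian prior, $\sigma_j$ is just $\gamma_j$. In general, each of these kernels applies an affine map and adds independent noise. The two sequences therefore have the same means and covariances, and $K_j=\mathcal K(\operatorname{Cov}(\sigma_{j-1}Q))$.

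By induction, (3) and the continuity of $\mathcal K$ bound the gains $K_j$ and each moment of $\sigma_j$, $\gamma_j$ and their forecasts, uniformly in $h$. All these measures may thus serve as $\sigma$ in Lemma 2. Also, (3) and (5) give $\mathsf d(\sigma_j,\gamma_j)\le C\theta$.

**The true filter.** By (d) and (a),
$$\mathsf d(\rho_j,\gamma_j)\le C\big(\mathsf d(\rho_{j-1},\gamma_{j-1})+\lambda h\big).$$
The initial distance is $\theta$. Iterating and adding $\mathsf d(\gamma_j,\sigma_j)$ gives
$$\mathsf d(\rho_j,\sigma_j)\le C(\lambda h+\theta). \tag{6}$$

**The deterministic filter.** We have $D_2(\mu,\nu)\le\|\mu-\nu\|_w$. So (1), (b) and (a) give
$$D_2(\pi_j^N,\sigma_j)\le C\big(D_2(\pi_{j-1}^N,\sigma_{j-1})+\delta+\lambda h\big).$$
The initial distance is at most $\delta$. For nonrandom measures $1\wedge\mathsf d\le D_2$, so
$$1\wedge\mathsf d(\pi_j^N,\sigma_j)\le C(\delta+\lambda h). \tag{7}$$

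**The ensemble filter.** Let $\mu$ be the empirical forecast at step $j$. In each half of the step the particles are independent given the past. Their average conditional laws are $\hat\pi_{j-1}^NP$ and $\mu T_{j,\mathcal K(\operatorname{Cov}\mu)}$ respectively. Applying (c) and (b), and then (c) and (a), gives for every $p\ge1$
$$\begin{aligned}D_p(\hat\pi_j^N,\sigma_j)&\le C\big(D_{2p}(\mu,\sigma_{j-1}Q)+N^{-1/2}\big)\\&\le C\big(D_{4p}(\hat\pi_{j-1}^N,\sigma_{j-1})+N^{-1/2}+\lambda h\big).\end{aligned}$$
Iterate this $j$ times, starting from $p=1$. The last term is $D_{4^j}(\hat\pi_0^N,\rho_0)$, which is at most $CN^{-1/2}$ by (c). For probability measures and $f\in\mathcal B$ the error never exceeds $2$, so $\mathsf d\le2D_1$. Therefore
$$\mathsf d(\hat\pi_j^N,\sigma_j)\le C(N^{-1/2}+\lambda h). \tag{8}$$

Adding (6) to (7) and to (8) proves Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

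### 4.1 The term $\theta$ cannot be dropped

Take $d=m=1$, $F=0$, $H=\Gamma=1$, $y_1=0$ and $\rho_0=\frac12\mathcal N(-1,1)+\frac12\mathcal N(1,1)$. As $h\to0$ we have $K_1\to2/3$ and, weakly,
$$\rho_1\to\tfrac12\mathcal N(-\tfrac12,\tfrac12)+\tfrac12\mathcal N(\tfrac12,\tfrac12),\qquad\sigma_1\to\tfrac12\mathcal N(-\tfrac13,\tfrac59)+\tfrac12\mathcal N(\tfrac13,\tfrac59).$$
The limits differ, since their variances are $3/4$ and $2/3$. By (7) and (8), both numerical filters approach $\sigma_1$. Their distance from $\rho_1$ therefore does not tend to zero, although $\lambda=0$.

### 4.2 The mean-field limit

Parts (a)–(c) of Lemma 2 do not use Gaussianity. Let $P$ be any kernel satisfying (3) for all $p$. Take $Q=P$, and take as reference the mean-field EnKF
$$\pi_0=\rho_0,\qquad\pi_j=\pi_{j-1}P\,T_{j,\mathcal K(\operatorname{Cov}(\pi_{j-1}P))}.$$
The proofs of (7) and (8), now without the term $\lambda h$, give
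$$\mathsf d(\hat\pi_j^N,\pi_j)\le CN^{-1/2},\qquad1\wedge\mathsf d(\pi_j^N,\pi_j)\le C\delta.$$
These are Theorem 5.2 of [1] and the version of its Theorem 5.5 in the metric $\mathsf d$. We do not recover the total variation form of the latter, or the uncapped $L^p$ bounds of [2] for unbounded test functions. Neither is asserted in the main theorem of [1].

### 4.3 Unbounded random observations

Data generated by the model are unbounded, so they violate Assumption 5.3(iv) of [1]. The error bounds nevertheless survive averaging over them.

**Theorem 3.** *If $\rho_0$ is Gaussian, Theorem 1 holds with $C=c(1+Y)^q$, where $c$ and $q$ do not depend on the data.*

*Consequently, for data generated by the model independently of the ensemble noise, the EnKF error is $O(N^{-1/2}+\lambda h)$ also when the expectation in $\mathsf d$ includes the data. If the $\pi_j^N$ are probability measures, their error in the same sense is $O((\mathbb E\delta^4)^{1/4}+\lambda h)$.*

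*Proof.* Here $\theta=0$ and $\sigma_j=\gamma_j$. Let $c$ denote constants that do not depend on the data, $h$ or $N$.

The Kalman covariances and gains do not depend on the data, and the Kalman means are at most $c(1+Y)$. So the neighbourhood and the Lipschitz constant of $\mathcal K$ used in Lemma 2(b) are independent of the data. Every other constant in (3), (4) and Lemma 2(a)–(c) is bounded by a polynomial in $Y$ and the moments of $\sigma$. Hence the constants in (7) and (8) are polynomial in $Y$.

It remains to replace (6) by
$$\mathsf d(\rho_j,\gamma_j)\le c\lambda h(1+Y^2). \tag{9}$$
Let $u$ and $v$ solve the equations with drifts $F$ and $(1-\lambda)F$, with the same $u_0\sim\rho_0$ and the same $W$. Put $R=1+|u_0|+\sup_{t\le J}|W_t|$. By the reflection principle, $\mathbb Ee^{aR^2}<\infty$ for some $a>0$. As in Section 3.2,
$$|u_t|+|v_t|\le cR,\qquad|u_t-v_t|\le c\lambda hR\qquad(t\le Jh).$$

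With the data fixed, let $\Phi_1=-\sum_{k\le j}\log g_k(u_{kh})$, and define $\Phi_0$ in the same way from $v$. For $s\in[0,1]$ put
$$\Phi_s=(1-s)\Phi_0+s\Phi_1,\qquad\mathbb E_sX=\frac{\mathbb E[Xe^{-\Phi_s}]}{\mathbb Ee^{-\Phi_s}}.$$
Unrolling the filter recursions gives $\rho_jf=\mathbb E_1f(u_{jh})$ and $\gamma_jf=\mathbb E_0f(v_{jh})$. Moreover,
$$0\le\Phi_s\le c(R^2+Y^2),\qquad|\Phi_1-\Phi_0|\le c\lambda h(R^2+Y^2).$$
Two applications of Jensen's inequality give
$$e^{a\mathbb E_sR^2}\le\mathbb E_se^{aR^2}\le e^{\mathbb E\Phi_s}\,\mathbb Ee^{aR^2},$$
so $\mathbb E_sR^2\le c(1+Y^2)$. For bounded $X$, the derivative of $s\mapsto\mathbb E_sX$ is the covariance of $X$ and $\Phi_0-\Phi_1$ under $\mathbb E_s$. Thus, for $f\in\mathcal B$,
$$|\rho_jf-\gamma_jf|\le2\sup_s\mathbb E_s|\Phi_1-\Phi_0|+\mathbb E_0|u_{jh}-v_{jh}|\le c\lambda h(1+Y^2).$$
This proves (9), and with it the first assertion.

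For data from the model, each moment of $Y=\max_{j\le J}|y_j|$ is bounded uniformly in $h$. Square the bounds for fixed data and take expectations, using Cauchy–Schwarz for the term containing $\delta$. ∎
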